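# Undecidability of the Levels of Multilevel Channel Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under Arıkan's transform over a finite abelian group, the synthetic channels of a discrete memoryless channel converge to partially noiseless channels indexed by subgroups. Determining which subgroups occur, and in what proportions, has been an open problem in non-binary polar coding. For modular arithmetic erasure channels over $\mathbb Z/q\mathbb Z$, an exact algorithm is known. This study shows that no exact algorithm exists in general. There are a fixed integer $q$ and a fixed subgroup of $\mathbb Z/q\mathbb Z$ for which it is undecidable whether a given channel with rational transition probabilities has that subgroup as a polarization level. The same holds for erasure channels over $\mathbb F_p^D$, for every prime $p$ and an absolute constant $D$. Both problems are complete for the recursively enumerable sets, although the limiting proportions can be approximated to any precision. The proof is a reduction from Hilbert's tenth problem, in which the sequence of minus and plus transforms encodes a candidate solution and the channel verifies it.

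## I. Introduction

The polar codes of Arıkan [1] rest on a simple limit theorem. When the polar transform is applied repeatedly to a binary-input channel $W$, almost every synthetic channel becomes noiseless or useless, and the noiseless ones have limiting proportion $I(W)$. The same is true for input alphabets of prime size [2].

For other alphabets, *multilevel channel polarization* occurs [3]–[6]. If the transform is defined on a finite abelian group $G$, then almost every synthetic channel reveals its input modulo some subgroup $N$ and reveals nothing more. The limiting proportions $\mu_N(W)$ form the *asymptotic distribution* of $W$, and a subgroup with $\mu_N(W)>0$ is a *polarization level*. Nasser posed the problem of determining the asymptotic distribution [7, Section 9.2.1] and the levels [8] of a given channel.

Several special cases are understood. Nasser [8] showed that the levels of an automorphic-symmetric channel are characteristic subgroups. Nasser and Telatar [6, Section VIII] studied erasure channels over vector spaces and characterized when polarization preserves their symmetric capacity region. Sakai, Iwata, and Fujisaki [9] solved the problem completely for modular arithmetic erasure channels (MAECs) over $\mathbb Z/q\mathbb Z$, by an algorithm that uses only additions, subtractions, and comparisons. They later treated erasure sources over locally cyclic groups [10]. The closing section of [9] asks for two extensions: from MAECs to general discrete memoryless channels (DMCs), and from cyclic groups to other finite groups.

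### A. Main Contributions

We prove that neither extension admits an exact algorithm. Firstly, Theorem 1 shows that the condition $\mu_N(W)>0$ is undecidable for DMCs over a fixed cyclic group. Secondly, Theorem 2 shows that it is undecidable for erasure channels over a fixed elementary abelian group. In both cases the transform is Arıkan's original one, and only finitely many rational probabilities vary.

The proof has three ingredients.

1. The erasure recursion can store integers. Near $y=0$, a plus step doubles $\ln y$ and a minus step adds almost exactly $\ln 2$ to it. If a path returns to nearly the same small value of $y$ at prescribed times, then the magnified deviations are nearly integer multiples of $\ln2$.
2. A channel can test linear inequalities in these deviations. Two rare erasure patterns may jointly erase a component that neither erases alone, and this shifts the threshold of that component by a controllable amount.
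3. An initial run of plus steps squares all parameters of our channel repeatedly. One fixed channel therefore performs the tests at arbitrarily high precision.

The effect in the second ingredient is the one behind the loss of capacity region in [6], and it also appears in the tetrahedral erasure channels of [11]. Comparing the polarized sets of two channels is the alignment problem of [12]. The idea of reducing Hilbert's tenth problem to real inequalities by detecting near-integers goes back to Richardson [13]. Undecidability is known for the capacity of channels with memory [14], whereas our channels are memoryless and have easily computed capacities.

### B. Paper Organization

Section II introduces polarization levels and the channels we use. Section III states the main results. Section IV encodes Diophantine equations into polarization paths and deduces the main results from two propositions. Section V constructs the channels, and Section VI concludes. Technical proofs are given in the appendices.

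## II. Preliminaries and Problem Presentation

### A. Polar Transform

Let $G$ be a finite abelian group and $W:G\to\mathcal Y$ a DMC with uniform input $X$ and output $Y$. Logarithms are natural. For two DMCs, define
$$(W_1\boxminus W_2)(y_1,y_2\mid u_1)=\frac1{|G|}\sum_{u_2}W_1(y_1\mid u_1+u_2)W_2(y_2\mid u_2),$$
$$(W_1\boxplus W_2)(y_1,y_2,u_1\mid u_2)=\frac1{|G|}W_1(y_1\mid u_1+u_2)W_2(y_2\mid u_2).$$
Put $W^-=W\boxminus W$ and $W^+=W\boxplus W$. For a finite word $\boldsymbol s$ over $\{-,+\}$, the channel $W^{\boldsymbol s}$ is obtained by applying the letters from left to right. An infinite word is called a *path*.

We write $W\preceq W'$ if $W$ is degraded with respect to $W'$, and $W\equiv W'$ if each is degraded with respect to the other. Both operations preserve these relations; the proof of [9, Lemma 2] applies to every $G$.

Let $f_+(y)=y^2$ and $f_-(y)=2y-y^2$, and let $f_{\boldsymbol s}$ be the composition along $\boldsymbol s$.

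### B. Polarization Levels

For a subgroup $N\le G$ and $\delta>0$, consider the conditions
$$\bigl|I(X;Y)-\ln[G:N]\bigr|<\delta,\qquad \bigl|I(X+N;Y)-\ln[G:N]\bigr|<\delta. \tag{1}$$
Nasser and Telatar [6, Theorem 6] proved that the proportion of $\boldsymbol s\in\{-,+\}^n$ for which $W^{\boldsymbol s}$ satisfies (1) for some $N$ tends to one. For small $\delta$, let $\mu_N(W)$ be the limiting proportion for the given $N$. Define
$$d_N(W)=H(X+N\mid Y)+\bigl(\ln|N|-H(X\mid Y,X+N)\bigr),$$
which is a sum of two nonnegative terms.

**Proposition 1.** *The following hold.*

(a) *$\mu_N(W)$ is the probability that $d_N$ tends to $0$ along a uniformly random path.*

(b) *$\mu_N(W)>0$ if and only if $d_N(W^{\boldsymbol s})<\ln2$ for some word $\boldsymbol s$.*

(c) *Given $W$ with rational transition probabilities, $\mu_N(W)$ can be computed to any prescribed precision.*

*Proof:* See Appendix A.

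### C. List Channels

For a nonempty set $S\subseteq G$, let $[S]$ be the channel $Y=X-Z$ with $Z$ uniform on $S$. Thus $[0]$ is noiseless. A *list channel* is a mixture $\sum_Sp_S[S]$ in which the receiver is told $S$. It is a *subgroup erasure channel* if every $S$ is a subgroup. The MAECs are the subgroup erasure channels over $\mathbb Z/q\mathbb Z$. For a subgroup $L$, write
$$\mathrm{EC}_L(\alpha)=\alpha[L]+(1-\alpha)[0].$$

The channel $[S_1]\boxminus[S_2]$ is equivalent to the channel with noise $Z_1-Z_2$. For $[S_1]\boxplus[S_2]$, the posterior is uniform on the intersection of a translate of $S_1$ and a translate of $S_2$. In particular, these operations act on subgroups by sum and intersection, and $\mathrm{EC}_L(\alpha)^{\boldsymbol s}\equiv\mathrm{EC}_L(f_{\boldsymbol s}(\alpha))$.

For any DMC, define the random *ambiguity set*
$$V(W)=\{x\in G: W(Y\mid X+x)>0\}.$$
If $V_1,V_2$ are independent copies of $V(W)$, then $V(W^+)$ and $V(W^-)$ are distributed as $V_1\cap V_2$ and $V_1-V_2$. Hence, for every homomorphism $\pi$ on $G$,
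$$\mathbb P\{\pi V(W^{\boldsymbol s})\ne\{0\}\}\le f_{\boldsymbol s}\bigl(\mathbb P\{\pi V(W)\ne\{0\}\}\bigr). \tag{2}$$

**Lemma 1.** *Let $N\le G$ and $0<\alpha\le1$.*

(a) *Suppose that $N=L_1\oplus\dots\oplus L_k$, that $W\preceq\mathrm{EC}_{L_i}(\alpha)$ for each $i$, and that $\mathbb P\{x\in V(W)\}<\alpha$ for each $x\notin N$. Then $\mu_N(W)>0$.*

(b) *Suppose that $W\preceq\mathrm{EC}_L(\alpha)$ for a subgroup $L\not\subseteq N$, and that $\mathbb P\{\pi V(W)\ne\{0\}\}\le\alpha$ for a homomorphism $\pi$ that does not vanish on $N$. Then there is no path along which $d_N$ tends to $0$.*

*Proof:* See Appendix B.

**Example 1.** Let $L,K,S$ be the three lines of $\mathbb F_2^2$. For a subgroup erasure channel, let $F$ be the probability that the erased subgroup contains $L$. Then
$$F^+=f_+(F),\qquad F^-=f_-(F)+2p_Kp_S.$$
The last term arises because $K+S\supseteq L$. It has no counterpart for a prime-order subgroup under an MAEC, since the subgroup lattice of a cyclic group is distributive. Our channels use such terms to take measurements along the path.

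## III. Undecidability of Polarization Levels

A decision problem is *$\Sigma_1$-complete* if it is recursively enumerable and every recursively enumerable set is many-one reducible to it. Such a problem is equivalent to the halting problem, and is therefore undecidable.

**Theorem 1.** *There exist a squarefree integer $q$ and a subgroup $N\le\mathbb Z/q\mathbb Z$ for which the following problem is $\Sigma_1$-complete: given a DMC $W$ on $\mathbb Z/q\mathbb Z$ with rational transition probabilities, decide whether $\mu_N(W)>0$. This remains true for list channels.*

**Theorem 2.** *There exists an integer $D$ such that, for every prime $p$ and a suitable coordinate subspace $N\le\mathbb F_p^D$, the following problem is $\Sigma_1$-complete: given a subgroup erasure channel $W$ on $\mathbb F_p^D$ with rational probabilities, decide whether $\mu_N(W)>0$.*

*Proof:* See Section IV-C.

**Corollary 1.** *The levels of a given channel cannot be determined algorithmically over $\mathbb Z/q'\mathbb Z$ for any multiple $q'$ of $q$, nor over any finite abelian group that requires at least $D$ generators.*

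*Proof:* Each such group has $\mathbb Z/q\mathbb Z$ or some $\mathbb F_p^D$ as a quotient. Composing $W$ with the quotient map replaces each level by its preimage. ∎

**Corollary 2.** *In either theorem, no computable positive function of $W$ is a lower bound on $\mu_N(W)$ for all $W$ with $\mu_N(W)>0$.*

*Proof:* Such a bound and Proposition 1(c) would decide whether $\mu_N(W)>0$. ∎

**Remark 1.** For $p=2$, the channels of Theorem 2 are binary-input multiple-access channels with $D$ users, polarized as in [5]. It is thus undecidable whether a positive proportion of the synthetic channels is useless for a given set of users and noiseless for the others.

## IV. Encoding Diophantine Equations into Polarization Paths

From now on, $t$ and $b$ are powers of two with $b\le t$, and $t$ is large. A *scale* is a number $t^{-k}$ with a fixed positive integer $k$. A scale is *sufficiently small* if $k$ is sufficiently large in terms of the earlier choices. Implied constants may depend on all fixed data, including these exponents, but not on $t$, $b$, or the path.

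### A. Trajectories

A *trajectory* consists of a *start* $(y_0,D_0)\in(0,1)\times(0,\infty)$ and a path $s_0s_1\cdots$. It evolves by
$$y_{n+1}=f_{s_n}(y_n),\qquad D_{n+1}=f_{s_n}'(y_n)D_n.$$
Define
$$h_n=\frac{D_n}{y_n},\qquad \Delta_n=\frac{D_n}{1-y_n},\qquad \Lambda_n=h_n+\Delta_n=\frac{\Delta_n}{y_n},\qquad v_n=\sum_{k<n:\,s_k=-}\Delta_k.$$
The quantity $\Lambda_n$ serves as a clock, and $v_n$ is a weighted count of the minus steps.

**Lemma 2.** *A plus step doubles $h_n$ and multiplies $\Lambda_n$ by $2/(1+y_n)$. A minus step multiplies $h_n$ by $(1-y_n)/(1-y_n/2)$ and adds $\Delta_n/(2-y_n)$ to $\Lambda_n$. Moreover, $\Lambda_n\to\infty$ and*
$$\Lambda_{n+1}\le2\Lambda_n,\qquad \sum_{k<n:\,s_k=+}h_k\le2\Lambda_n,\qquad \Delta_n\le\Lambda_0+v_n. \tag{3}$$

*Proof:* The update rules follow by substitution, and they give the first two inequalities. The third holds because a minus step doubles $\Delta_n$ and a plus step decreases it. If $\Lambda_n$ were bounded, then eventually plus steps would occur only at $y_n>0.9$ and minus steps only at $y_n<0.1$. The path would then be eventually constant, which contradicts these inequalities. ∎

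Fix two scales $\zeta$ and $\varepsilon$. Let $n^*$ be the first $n$ with $\Lambda_n\ge2t$, and associate with the trajectory the measure
$$\nu=\frac1\zeta\sum_{k<n^*:\,s_k=-}\Delta_k\,e^{-2h_k}\,\delta_{h_k}, \tag{4}$$
where $\delta_h$ is the unit mass at $h$.

**Definition 1.** A trajectory is *admissible* if $\Lambda_0\le\varepsilon$ and $v_{n^*}\le\zeta t^7$. For a positive integer $m$, a start is *$m$-standard* if $y_0,\Lambda_0\le\varepsilon$ and $h_0=\frac12m\varepsilon^5(1+O(\varepsilon))$.

For an admissible trajectory, $\nu$ is supported on $[0,2t]$ and has mass at most $t^7$.

### B. Diophantine Systems and Tests

A *system* in integer unknowns $x_0,\dots,x_d$ consists of the equations $x_0=1$, $x_1=t$, $x_2=b$, together with finitely many equations of the forms
$$\sum_ie_ix_i=0\qquad\text{and}\qquad\sum_ie_ix_i^2=0$$
with fixed integer coefficients $e_i$.

**Lemma 3.** *For every recursively enumerable set $\mathcal R\subseteq\{2,3,\dots\}$, there is a system with the following property. Let $a\ge2$, $b\ge a+2$, and $t=b^a$. If the system is solvable, then $a\in\mathcal R$. If $a\in\mathcal R$ and $b$ is large enough in terms of $a$, then it has a solution with all $|x_i|\le t^2$.*

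*Proof:* By the Davis–Putnam–Robinson–Matiyasevich theorem [15], there is an integer polynomial $F$ such that $a\in\mathcal R$ if and only if $F(a,\boldsymbol z)=0$ has an integer solution. Impose
$$t=1+r(b-1)+r'(b-1)^2,\qquad F(r,\boldsymbol z)=0,$$
and require $r$ and $b-2-r$ to be sums of four squares. Since $(t-1)/(b-1)\equiv a\pmod{b-1}$, these conditions force $r=a$.

Introduce new unknowns so that each equation is linear or has the form $x=x'x''$. Replace the latter by
$$(x+1)^2-(x-1)^2=(x'+x'')^2-(x'-x'')^2,$$
with new unknowns for the four brackets. For fixed $a\in\mathcal R$, all unknowns can be taken to be $O(t)$. ∎

**Definition 2.** A *test of degree less than $J$* is a functional $g(\nu)=\int P(h)\,d\nu(h)+p$, where $P$ is a polynomial of degree less than $J$. The constant $p$ and the coefficients of $P$ are fixed elements of $\mathbb Q(t)[b]$.

The first proposition says that finitely many tests express the solvability of a system.

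**Proposition 2.** *For every system there are integers $\ell$ and $J$ such that, for every $m\ge1$, there are tests $g_1,\dots,g_\ell$ of degree less than $J$ with the following properties. Let $\zeta$ and then $\varepsilon$ be sufficiently small scales, and let $t$ be large.*

(a) *If some admissible trajectory has $|g_i(\nu)|\le3$ for all $i$, then the system is solvable.*

(b) *If the system has a solution with all $|x_i|\le t^2$, then from every $m$-standard start there is a path with $v_{n^*}\le\zeta$ and $|g_i(\nu)|\le1$ for all $i$.*

*Proof:* See Appendix C.

The second proposition says that a channel can perform any finite collection of tests. It has a *cyclic version*, in which $G$ is cyclic of squarefree order. It also has a *vector version*, in which $G=\mathbb F_p^D$ with $D$ independent of $p$, the subgroup $N$ is a coordinate subspace, and all channels are subgroup erasure channels.

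**Proposition 3.** *In either version, for every $\ell$ and $J$ there is an integer $m$ with the following property. Let $g_1,\dots,g_\ell$ be tests of degree less than $J$, and let $\zeta$ and then $\varepsilon$ be sufficiently small scales. Then there are a group $G$, a subgroup $N$, and list channels $W_{t,b}$ on $G$, with rational probabilities computable from $(t,b)$, such that the following hold for large $t$.*

(a) *$W_{t,b}^+\equiv W_{t^2,b^2}$.*

(b) *If $\mu_N(W_{t,b})>0$, then for some $k\ge0$ there is a trajectory that is admissible and has $|g_i(\nu)|\le3$ for all $i$, with respect to the parameters $(t^{2^k},b^{2^k})$.*

(c) *There is an $m$-standard start such that, if some path from it has $v_{n^*}\le\zeta$ and $|g_i(\nu)|\le1$ for all $i$, then $\mu_N(W_{t,b})>0$.*

*Proof:* See Section V.

### C. Proof of Theorems 1 and 2

Both problems are recursively enumerable by Proposition 1(b).

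Let $\mathcal R\subseteq\{2,3,\dots\}$ be $\Sigma_1$-complete, and take the system of Lemma 3. Obtain $\ell$ and $J$ from Proposition 2, then $m$ from Proposition 3, and then the tests from Proposition 2. Fix scales $\zeta,\varepsilon$ and a constant $t_0$ such that both propositions hold for $t\ge t_0$. This fixes $G$ and $N$.

Given $a\ge2$, let $b$ be the least power of two with $b\ge\max\{a+2,t_0\}$, and put $t=b^a$. Every pair $(t^{2^k},b^{2^k})$ satisfies the hypotheses of Lemma 3 with the same $a$.

If $\mu_N(W_{t,b})>0$, then Propositions 3(b) and 2(a) show that the system is solvable for one of these pairs. Hence $a\in\mathcal R$.

Conversely, let $a\in\mathcal R$. For large $k$, Lemma 3 and Propositions 2(b) and 3(c) show that $N$ is a level of $W_{t^{2^k},b^{2^k}}$. By Proposition 3(a), this channel is equivalent to a synthetic channel of $W_{t,b}$. Hence $\mu_N(W_{t,b})>0$.

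Thus $a\mapsto W_{t,b}$ is the required reduction. ∎

## V. Channels That Perform Tests

### A. Construction

*1) Blocks.* We use *main blocks* indexed by $l=0,1,\dots,2\ell$, a *guard block* $\mathrm g$, and a *reference block* $\mathrm r$. Put $A_{\mathrm r}=L_{\mathrm r}$ and
$$A_l=L_l\oplus K_{l,1}\oplus\dots\oplus K_{l,J}\qquad(l\ne\mathrm r).$$
Let $S_{l,j}\subseteq L_l\oplus K_{l,j}$ be the graph of an injection $L_l\to K_{l,j}$.

In the cyclic version, all the summands have distinct prime orders, with $|K_{l,j}|>|L_l|$. In the vector version, they all equal $\mathbb F_p$ and the injections are the identity. Define
$$A=\bigoplus_lA_l,\qquad N=L_{\mathrm r}\oplus L_1\oplus\dots\oplus L_{2\ell}.$$
Put $m=|A|$ in the cyclic version and $m=1$ in the vector version. These choices depend only on $\ell$ and $J$.

*2) Weights.* Choose $\Pi\in\mathbb Z[t]$, with $\Pi\ge1$ for large $t$, that clears the denominators of the tests. Write the $2\ell$ functionals $\Pi\cdot(2\pm g_i)$ as
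$$\int P_l\,d\nu+p_l,\qquad P_l(h)=\sum_{k<J}P_{l,k}h^k\qquad(1\le l\le2\ell).$$
Put $P_0=0$ and $p_0=0$. For a scale $\eta$, define
$$\gamma_{l,j}=\sum_{k<J}(-1)^{k+1-j}\binom{k+1}{j}P_{l,k}\,\eta^{-k-1}\in\mathbb Z[t,b].$$
If $\eta$ is sufficiently small, then $J\eta\le t^{-2}$, and the binomial theorem gives
$$\sum_{j=1}^J\gamma_{l,j}\frac{e^{j\eta h}-1}{h}=\sum_kP_{l,k}h^k\Bigl(\frac{e^{\eta h}-1}{\eta h}\Bigr)^{k+1}=P_l(h)+O(t^{-8}) \tag{5}$$
for $0<h\le4t$.

Choose $C\in\mathbb Z[t,b]$ so that all $C+\gamma_{l,j}$ and $C+p_l$ have nonnegative coefficients. Choose a scale $\sigma$ so small that each product of $\sigma$ with one of these polynomials is at most $\min\{t^{-4},(\sigma t^{-9})^{1/2}\}$. We then require $\zeta\le\sigma t^{-17}$ and $\varepsilon\le\sigma\zeta/t$.

The sets $A_l,L_l,K_{l,j},S_{l,j}$ are called *targets*. Their *weights* $c(\cdot)$, and two auxiliary numbers $\rho_l$ and $\lambda_l$, are as follows.

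| block | $\rho_l$ | $\lambda_l$ | $c(A_l)$ | $c(L_l)$ | $c(K_{l,j})$ | $c(S_{l,j})$ |
|---|---|---|---|---|---|---|
| main | $1$ | $\zeta+\sigma\zeta(C+p_l)$ | $t^{-1}$ | $1+\lambda_l$ | $j\eta$ | $\sigma(C+\gamma_{l,j})$ |
| guard | $t^{-1}$ | $0$ | $1$ | $t^{-1}$ | $t^{-2}$ | $t^{-4}$ |

The reference block has the single target $L_{\mathrm r}$, of weight $\Theta+\lambda_{\mathrm r}$, where $\Theta=1+t^{-1}$ and $\lambda_{\mathrm r}=2\zeta$. Every weight is $O(1)$ and is a sum of a fixed number of monomials $t^ib^j$, repetitions being allowed.

*3) Carriers.* For a target $T$, let $\kappa(T)=|T|$ in the cyclic version and $\kappa(T)=1$ in the vector version. For each monomial $M$ in $c(T)$, take $m/\kappa(T)$ sets
$$B=\{x+\iota_B(x):x\in T\}\subseteq G:=A\oplus E,$$
where each $\iota_B:T\to E$ is injective. We call them the *carriers* of $T$, and give each the probability $p_B=\kappa(T)\varepsilon^{12}M$. The carriers of $T$ have total probability $m\varepsilon^{12}c(T)$.

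In the cyclic version, $E$ has a new, large prime order. The images of the maps $\iota_B$ are disjoint parts of a set whose nonzero differences are all distinct, such as an initial segment of the powers of two. In the vector version, $E$ is a direct sum with one copy of $T$ for each carrier, and $\iota_B$ is the inclusion.

With $\bar p=\sum_Bp_B=O(\varepsilon^{12})$, define
$$W_{t,b}=\varepsilon[A]+\varepsilon^2[E]+\sum_Bp_B[B]+(1-\varepsilon-\varepsilon^2-\bar p)[0]. \tag{6}$$

*Proof of Proposition 3(a):* Translates of two different lists in (6) share at most one point, so their plus combination is noiseless. Two independent copies of $[B]$ give the same set of candidates with probability $1/\kappa(T)$, and otherwise determine the input. The new probabilities are therefore $\varepsilon^2$, $\varepsilon^4$, and $p_B^2/\kappa(T)=\kappa(T)\varepsilon^{24}M^2$. These are the probabilities of $W_{t^2,b^2}$. ∎

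### B. The First Steps After a Minus Transform

Once a minus step has occurred, the carriers deliver their targets in the prescribed ratios, whatever the next steps are.

**Lemma 4.** *Let $\boldsymbol u$ be a word of length $\log_2\varepsilon^{-8}$ that begins with a minus, and put $z=f_{\boldsymbol u}(\varepsilon)$. There is $\beta>0$ with $\beta=O(\varepsilon^3z(1-z))$ such that $W_{t,b}^{\boldsymbol u}$ is a mixture, with the component known to the receiver, of the following:*

- *with probability $z$, channels degraded with respect to $[A]$;*
- *for each target $T$, with probability $\beta c(T)$, channels equivalent to $[\pm T]$ or $[\pm T+E]$;*
- *with probability $O(\varepsilon\beta)$, unspecified channels;*
- *with the remaining probability, channels whose ambiguity sets lie in $E$.*

*If $\boldsymbol u=-+\cdots+$, then $z\le\varepsilon^2$ and $\beta/z=\frac12m\varepsilon^5(1+O(\varepsilon))$.*

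*Proof:* See Appendix D.

Given $\boldsymbol u$, we use the start
$$y_0=z+\Theta\beta,\qquad D_0=\beta. \tag{7}$$
It has $\Lambda_0\le\varepsilon$, and it is $m$-standard when $\boldsymbol u=-+\cdots+$. For a path $s_0s_1\cdots$, write $W_n=W_{t,b}^{\boldsymbol us_0\cdots s_{n-1}}$.

### C. Lower and Upper Recursions

Fix a block $l\ne\mathrm r$, and drop its index. We bound $W_n$ by two recursions on distributions over the *labels* $0,L,K_j,S_j,\star,A$, where the label $A$ stands for $A_l$.

Initially, the *lower recursion* gives probability $z+\beta c(A_l)$ to $A$. It gives probability $\beta c(T)$ to each $T\in\{L,K_j,S_j\}$, and the rest to $0$. The *upper recursion* starts in the same way, except that the unspecified probability of Lemma 4 is moved from $0$ to $A$.

Each step combines two independent labels by a commutative rule. In a plus step, $A$ is neutral and $0$ is absorbing. In a minus step, $0$ is neutral and $A$ is absorbing. The other pairs are combined as follows.

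| | plus step | minus step |
|---|---|---|
| lower | $(L,L)\mapsto L$; $(K_j,K_j)\mapsto K_j$; otherwise $0$ | $(L,x)\mapsto L$; $(K_j,S_j)\mapsto L$; otherwise $0$ |
| upper | $(x,x)\mapsto x$; $(\star,K_j)\mapsto K_j$; $(\star,S_j)\mapsto S_j$; otherwise $0$ | $(L,L)\mapsto L$; $(K_i,K_j)\mapsto\star$; $(K_i,S_j)\mapsto\star$ if $i\ne j$; otherwise $A$ |

Let $\underline F_{l,n}$ and $\overline F_{l,n}$ be the probabilities of $\{L,A\}$ after $n$ steps of the lower and upper recursions. Let $R_{l,n}$ be the probability that the upper label is neither $0$ nor $L$.

For the reference block, $\underline F_{\mathrm r,n}$ and $\overline F_{\mathrm r,n}$ evolve by $f_\pm$. They start from $y_0+2\zeta\beta$, with the unspecified probability added in the upper case, and $R_{\mathrm r,n}=0$. In every block, both $\underline F_{l,n}$ and $\overline F_{l,n}$ are at least $y_n$.

**Lemma 5.** *Let $\pi_l$ be the projection onto $A_l$. Then*
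$$W_n\preceq\mathrm{EC}_{L_l}(\underline F_{l,n}),\qquad \mathbb P\{\pi_lV(W_n)\cap L_l\ne\{0\}\}\le\overline F_{l,n},\qquad \mathbb P\{\pi_lV(W_n)\not\subseteq L_l\}\le R_{l,n}.$$

*Proof:* Read a lower label $x$ as the channel $[x]$, allowing either sign for $S_j$. By Lemma 4, $W_0$ is degraded with respect to the resulting mixture. Each lower rule replaces the true combination by an equivalent or better channel. In particular, $[K_j]\boxminus[\pm S_j]\equiv[L\oplus K_j]\preceq[L]$. The first claim follows by induction.

Read an upper label as a property of $U=\pi_lV$.

- The labels $0,L,K_j,A$ assert that $U$ is contained in the corresponding subgroup.
- The label $\star$ asserts that $U\cap L=\{0\}$.
- The label $S_j$ asserts that $U\subseteq L\oplus K_j$ and $U\cap L=U\cap K_j=\{0\}$.

These properties hold initially by Lemma 4, and they pass to subsets. The upper rules preserve them under $U_1\cap U_2$ and $U_1-U_2$. This gives the other two claims. For the reference block, use (2). ∎

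The next lemma shows that the two recursions agree to first order. For $l\ne\mathrm r$, define
$$\Phi_l(h)=e^{-2\rho_lh}\sum_{j=1}^Jc(S_{l,j})\,\frac{e^{c(K_{l,j})h}-1}{h},\qquad \omega_l=\max_jc(S_{l,j}).$$
Put $\Phi_{\mathrm r}=0$ and $\omega_{\mathrm r}=0$.

**Lemma 6.** *Suppose that $n\le n^*$ and $v_n\le3\zeta t^7$. For $F=\underline F_{l,n}$ and for $F=\overline F_{l,n}$,*
$$\frac1{h_n}\ln\frac F{y_n}=\lambda_l+\sum_{k<n:\,s_k=-}\Delta_k\Phi_l(h_k)+O\bigl(\varepsilon+v_n(\zeta t^9+\omega_l^2t)\bigr). \tag{8}$$
*Moreover, $R_{l,n}\le y_ne^{-\rho_lh_n/2}$ for $l\ne\mathrm r$.*

*Proof:* See Appendix E.

### D. Proof of Proposition 3(b) and (c)

For an admissible trajectory, the choices of $\sigma$, $\zeta$, and $\varepsilon$ make the error in (8) equal to $O(\sigma\zeta/t)$ in each main block. By (4) and (5), at time $n^*$ we have
$$\frac1{h_{n^*}}\ln\frac{F_l}{F_0}=\sigma\zeta\Bigl(\int P_l\,d\nu+p_l+O(1/t)\Bigr)\qquad(1\le l\le2\ell). \tag{9}$$
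Here each of $F_l$ and $F_0$ may be taken from either recursion.

*Part (b).* By Proposition 1(a), $d_N\to0$ along a set of paths of positive probability. Choose one that contains a minus, and let $k$ be the length of its initial run of pluses. By part (a), we may replace $(t,b)$ by $(t^{2^k},b^{2^k})$. The path then has the form $\boldsymbol us_0s_1\cdots$, with $\boldsymbol u$ as in Lemma 4. Lemmas 1(b) and 5 imply that, for every $n$,
$$\underline F_{\mathrm g,n}<\overline F_{\mathrm r,n},\qquad \underline F_{0,n}<\overline F_{l,n}+R_{l,n}\quad(1\le l\le2\ell). \tag{10}$$

We first show that the trajectory is admissible. Otherwise, let $n\le n^*$ be the first time with $v_n>\zeta t^7$. By (3), $v_n\le3\zeta t^7$, so Lemma 6 applies. Since $\Phi_{\mathrm g}\ge e^{-8}t^{-6}$ on $(0,4t]$ and $\omega_{\mathrm g}^2t=t^{-7}$, the right-hand side of (8) is at least a constant multiple of $\zeta t$ for the guard block. For the reference block it is $O(\zeta)$. This contradicts (10).

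Now (3) gives $h_{n^*}\ge t$, and hence $R_{l,n^*}\le e^{-t/2}\overline F_{l,n^*}$ in each main block. As $e^{-t/2}$ is eventually smaller than any scale, (9) and (10) give
$$\int P_l\,d\nu+p_l\ge-O(1/t)\qquad(1\le l\le2\ell).$$
Therefore $|g_i(\nu)|\le3$ for all $i$.

*Part (c).* Take $\boldsymbol u=-+\cdots+$ and the start (7), and consider the given path at time $n=n^*$. We have $v_n\le\zeta$ and $\Phi_l=O(t^{-6})$. The right-hand side of (8) is thus $O(\zeta/t)$ for the guard block, $\zeta+O(\zeta/t)$ for each main block, and $2\zeta+O(\zeta/t)$ for the reference block. Also $\int P_l\,d\nu+p_l\ge1$ for $1\le l\le2\ell$. Together with (9), this gives
$$\alpha:=\min\{\underline F_{\mathrm r,n},\underline F_{1,n},\dots,\underline F_{2\ell,n}\}>\max\{\overline F_{0,n},\overline F_{\mathrm g,n},y_n\}.$$

Let $x\notin N$. One of the following cases occurs.

- $\pi_lx\notin L_l$ for some $l$. Then $\mathbb P\{x\in V(W_n)\}\le R_{l,n}\le y_n$.
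- $0\ne\pi_lx\in L_l$ for some $l\in\{0,\mathrm g\}$. Then $\mathbb P\{x\in V(W_n)\}\le\overline F_{l,n}$.
- The $E$-component of $x$ is nonzero. Then (2) and $\varepsilon^2+\bar p<\varepsilon$ give $\mathbb P\{x\in V(W_n)\}\le y_n$.

In every case the probability is less than $\alpha$. Lemmas 5 and 1(a) give $\mu_N(W_n)>0$, and hence $\mu_N(W_{t,b})>0$. ∎

## VI. Concluding Remarks

We have shown that the polarization levels of a channel cannot be determined algorithmically. The exact solution for MAECs in [9] therefore extends neither to all DMCs over cyclic groups nor to all erasure channels over abelian groups. What remains possible in general is described by Proposition 1: the asymptotic distribution can be approximated, and every level can eventually be certified. The absence of a level cannot always be certified.

Our alphabets are very large, and we have not tried to minimize them. It remains open whether the levels are decidable for general DMCs over $\mathbb Z/4\mathbb Z$ or $\mathbb Z/6\mathbb Z$, or over cyclic groups of prime-power order. Our channels also have intermediate levels other than $N$, so the reduction does not settle whether two-level polarization can be recognized.

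## Appendix A: Proof of Proposition 1

Put $\phi(N)=H(X+N\mid Y)$, so that $d_N=2\phi(N)-\phi(\{0\})+\ln|N|$. Along a random path, $\phi(\{0\})$ is a martingale. As in the analysis of multiple-access polarization [5], [6], $\phi(N)$ is a supermartingale, because
$$H(U_1+N\mid Y_1Y_2)+H(U_2+N\mid Y_1Y_2U_1)\le H(U_1+N,U_2+N\mid Y_1Y_2)=2\phi(N).$$
Hence $d_N$ is a bounded nonnegative supermartingale, and it converges almost surely.

Condition (1) implies $d_N<3\delta$, and $d_N<\delta$ implies (1). By the theorem of Nasser and Telatar, almost surely some $d_N$ tends to $0$. For $N\ne N'$, we have
$$\phi(N)+\phi(N')\ge\phi(N\cap N')\ge\phi(\{0\})-\ln|N\cap N'|,$$
and therefore
$$d_N+d_{N'}\ge\ln\frac{|N||N'|}{|N\cap N'|^2}\ge\ln2.$$
Thus almost surely exactly one limit is $0$, and all the others are at least $\ln2$. This proves (a).

The average of $\max\{0,1-d_N(W^{\boldsymbol s})/\ln2\}$ over $\boldsymbol s\in\{-,+\}^n$ is nondecreasing in $n$, by convexity, and tends to $\mu_N(W)$. This proves (b). These averages are computable lower bounds whose sum over $N$ tends to one, which proves (c). ∎

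## Appendix B: Proof of Lemma 1

(a) Choose $\alpha'\in(0,\alpha)$ with $\mathbb P\{x\in V(W)\}\le\alpha'$ for all $x\notin N$. Apply $n$ plus steps and then $j$ minus steps, where $2^j$ is within a factor of two of $(\alpha\alpha')^{-2^{n-1}}$.

The ambiguity set of the resulting channel leaves $N$ with probability at most $2^j|G|(\alpha')^{2^n}$, which tends to $0$. Hence $H(X+N\mid Y)\to0$. The channel is also degraded with respect to each $\mathrm{EC}_{L_i}(\alpha_n)$, where $\alpha_n=1-(1-\alpha^{2^n})^{2^j}\to1$. By the chain rule,
$$H(X\mid Y,X+N)\ge\sum_iH(X\mid Y,X+L_i)\ge\alpha_n\ln|N|.$$
Thus $d_N\to0$, and Proposition 1(b) applies.

(b) By (2), the hypotheses persist along any path, with $\alpha$ replaced by its iterates $\alpha_n$. Suppose that $d_N\to0$. Since $H(X+N\mid Y)\ge\alpha_n\ln2$, we have $\alpha_n\to0$, and hence $H(\pi X\mid Y)\to0$. But
$$H(X\mid Y,X+N)\le H(\pi X\mid Y)+\ln|N|-\ln2,$$
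which contradicts $d_N\to0$. ∎

## Appendix C: Proof of Proposition 2

### A. The Tests

Let $Q=t^{10}$, $r=2d+3$, and $J=2r+1$. Define the nodes
$$\chi_j=mQ^{\,j-r-5}\qquad(1\le j\le r).$$
Let $\mathcal L_j$ be their Lagrange interpolation polynomials, and put $\Omega(h)=\prod_j(h-\chi_j)^2$. For $1\le j\le r$ and $0\le i\le d$, define
$$u_j=\frac1{\chi_j}\int\mathcal L_j\,d\nu-1,\qquad \Gamma_i=Qu_{2i+2},\qquad \Gamma_i'=2Q^2(u_{2i+2}-Qu_{2i+1}).$$
With a scale $\tau$ chosen below, the tests are:

- (T1) $\tau^{-1}\int\Omega\,d\nu$;
- (T2) $Q^2t^{-3}u_j$ for odd $j$, and $Qt^{-3}u_j$ for even $j$;
- (T3) $10\Gamma_0-7$, $\;10(\Gamma_1-t\Gamma_0)$, and $10(\Gamma_2-b\Gamma_0)$;
- (T4) $10\sum_ie_i\Gamma_i$ for each linear equation, and $10\sum_ie_i\Gamma_i'$ for each quadratic equation.

Their number does not depend on $m$.

We use the following calculation in both directions. Suppose that real numbers $\psi_j$ and integers $n_j$ satisfy
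$$u_j=e^{\psi_j}-1+O(Q^{-5}),\qquad Q\psi_j-\psi_{j+1}=n_j\ln2+O(Q^{-5}). \tag{11}$$
Suppose also that $\psi_j=O(t^3Q^{-2})$ for odd $j$ and $\psi_j=O(t^3Q^{-1})$ for even $j$. Then $n_j=0$ for odd $j<r$. Put $x_i=n_{2i+2}$ and $\psi=\psi_{2i+2}$. We have
$$Q\psi=x_i\ln2+O(t^3Q^{-2}),\qquad u_{2i+2}=\psi+\tfrac12\psi^2+O(t^9Q^{-3}),\qquad Qu_{2i+1}=\psi+O(t^6Q^{-3}).$$
Consequently,
$$\Gamma_i=x_i\ln2+O(t^{-4}),\qquad \Gamma_i'=x_i^2(\ln2)^2+O(t^{-1}). \tag{12}$$

### B. Proof of Part (a)

Let $I_j=[\chi_j-\tau^{1/3},\chi_j+\tau^{1/3}]$. Outside these intervals, $\Omega\ge\tau^{2/3}t^{-O(1)}$. By (T1), the mass of $\nu$ there is at most $\tau^{1/3}t^{O(1)}$. The polynomials $\mathcal L_j$ and their derivatives are at most $t^{O(1)}$ in absolute value on $[0,2t]$. None of these exponents depends on $\tau$, $\zeta$, or $\varepsilon$.

We can therefore fix $\tau$ so that $\tau^{1/3}$ and the mass outside the intervals are at most $\chi_1Q^{-5}$, and
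$$\nu(I_j)=\chi_j\bigl(1+u_j+O(Q^{-5})\bigr). \tag{13}$$
This is positive by (T2).

By (3), $\Lambda_n-h_n=\Delta_n\le2\zeta t^7$ for $n\le n^*$. Once $\Lambda_n\ge\chi_1/4$, we thus have $y_n=O(\zeta t^7/\chi_1)$. From then on, each plus step multiplies $\Lambda_n$ by $2-O(\zeta t^7/\chi_1)$, while all minus steps together add at most $\zeta t^7$.

Take $\zeta$ sufficiently small. Then the minus steps with $h_n\in I_j$ belong to a single maximal run of minus steps, which we call run $j$. Throughout this run, $h_n=\chi_j(1+O(Q^{-5}))$. Between runs $j$ and $j+1$ there are exactly $\log_2Q$ plus steps.

Run $j$ is preceded by a plus step, so its initial value of $y$ is $O(\zeta^2t^{14}/\chi_1^2)$. Let $y_{(j)}$ be its final value. In a minus step,
$$y_{n+1}-y_n=y_n(1-y_n),\qquad \Delta_n=\frac{h_ny_n}{1-y_n}.$$
Summing over the run and using (13) gives
$$y_{(j)}=\zeta\bigl(1+u_j+O(Q^{-5})\bigr).$$
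Put $\psi_j=\ln(y_{(j)}/\zeta)$. The first relation in (11) holds, and (T2) gives the required bounds on $\psi_j$.

A plus step doubles $\ln y$, and a minus step adds $\ln2+\ln(1-y/2)$. The sum of $y_n$ over the minus steps from run $1$ to run $r$ is $O(\zeta t^7/\chi_1)$. Hence
$$\ln y_{(j+1)}\in Q\ln y_{(j)}+\mathbb Z\ln2+O(Q\zeta t^7/\chi_1).$$
Since $\zeta$ is a sufficiently small power of two, the second relation in (11) follows.

Thus (12) holds for some integers $x_i$. The first test in (T3) gives $0.4\le\Gamma_0\le1$, so $x_0=1$. Since $0.3<(\ln2)^2<\ln2$, the remaining tests in (T3) and (T4) force all the other equations of the system. ∎

### C. Proof of Part (b)

Given a solution with $|x_i|\le t^2$, define backwards
$$\psi_r=0,\qquad \psi_{2i+2}=\frac{x_i\ln2+\psi_{2i+3}}Q,\qquad \psi_{2i+1}=\frac{\psi_{2i+2}}Q.$$
Then $\psi_j=O(t^2Q^{-2})$ for odd $j$ and $\psi_j=O(t^2Q^{-1})$ for even $j$. The second relation in (11) holds exactly.

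Define the integer $k_0$ by $2^{k_0}\cdot\frac12m\varepsilon^5=\chi_1$. We may assume that $\varepsilon\le\zeta^6$ and $2^{k_0}>\zeta^{-5}$. The path begins with $k_0$ plus steps, among which we insert minus steps to adjust $\ln y$ modulo $\ln2$.

Put $\varphi(y)=-\ln(1-y/2)$, so that $y/2\le\varphi(y)\le y$. A minus step taken at value $y$, when $k$ of these plus steps remain, contributes $2^k\ln2-2^k\varphi(y)$ to the final value of $\ln y$. Call $2^k\varphi(y)$ its *cost*. Choose a budget in $[1,2]$ that is congruent to $2^{k_0}\ln y_0-\psi_1$ modulo $\ln2$. For each $k$ with $\zeta^{-2}\le2^k\le\zeta^{-5}$, in decreasing order, take minus steps as long as the total cost stays within the budget.

Every step taken at stage $k$ has $y\le2^{2-k}$, so this stage is left with $y\le2^{3-k}$. Stage $k$ is therefore entered with $y\le2^{4-2k}$, or with $y\le\varepsilon$ if it is the first stage. In either case, its first step costs at most $\zeta$.

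Within a stage, each step costs at most three times as much as the preceding one. Hence a stage that begins with unspent budget at least $\zeta$ spends at least a quarter of it. There are more than $3\log_2(1/\zeta)$ stages, so the unspent budget at the end is at most $\zeta$. The values of $y$ at the inserted steps sum to at most $4\zeta^2$.

After these $k_0$ plus steps, take minus steps until $y\ge\zeta/\sqrt2$ for the first time. This is run $1$. Then take $\log_2Q$ plus steps, form run $2$ in the same way, and continue up to run $r$. Afterwards, take only plus steps.

Each run begins with $y\le\zeta^2$ and ends with $\zeta/\sqrt2\le y_{(j)}<\sqrt2\,\zeta$. By the choice of the budget and induction on $j$,
$$\ln(y_{(j)}/\zeta)\equiv\psi_j+O(Q^r\zeta)\pmod{\ln2}.$$
The range of $y_{(j)}$ shows that this congruence is an equality.

The values of $y$ at all minus steps sum to $O(\zeta)$. By Lemma 2, $h_n=\chi_j(1+O(\zeta))$ throughout run $j$, and $v_{n^*}=O(\zeta\chi_r)\le\zeta$. Run $j$ contributes mass $\chi_j(e^{\psi_j}+O(Q^{-5}))$ to $\nu$, located within $O(\zeta)$ of $\chi_j$. The inserted steps contribute mass $O(\zeta)$.

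For sufficiently small $\zeta$, test (T1) is therefore at most $1$, and the first relation in (11) holds. The tests (T2) are $O(1/t)$. By (12), the tests (T3) and (T4) are $O(1/t)$, except that $10\Gamma_0-7$ tends to $10\ln2-7\in(-1,1)$. ∎

## Appendix D: Proof of Lemma 4

Let $M=\varepsilon^{-8}$. The channel $W_{t,b}^{\boldsymbol u}$ is built on a binary tree with $M$ leaves, each carrying an independent list drawn from (6). The receiver knows these lists.

Read plus as AND and minus as OR. If the leaves are independently true with probability $x$, then the root is true with probability $f_{\boldsymbol u}(x)$. The expected number of pivotal leaves is $f_{\boldsymbol u}'(x)$. This derivative is a nonnegative combination of the terms $x^i(1-x)^{M-1-i}$. Since $M\bar p/\varepsilon=O(\varepsilon^3)$, it follows that
$$f_{\boldsymbol u}'(x)=f_{\boldsymbol u}'(\varepsilon)\bigl(1+O(\varepsilon^3)\bigr)\qquad(\varepsilon\le x\le\varepsilon+\bar p). \tag{14}$$

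Suppose first that the root is true when only the $A$-leaves are declared true. This has probability $z$, and the channel is then degraded with respect to $[A]$. If the root is false when both the $A$-leaves and the carriers are declared true, then the ambiguity set lies in $E$. By (14), the remaining configurations have probability $\bar pf_{\boldsymbol u}'(\varepsilon)(1+O(\varepsilon^3))$.

Among them are the configurations with exactly one carrier, placed at a leaf that is pivotal for the $A$-leaves. For a given carrier $B$, these have probability $p_B\Psi$, where
$$\Psi=(1-\bar p)^{M-1}f_{\boldsymbol u}'\Bigl(\frac\varepsilon{1-\bar p}\Bigr)=f_{\boldsymbol u}'(\varepsilon)\bigl(1+O(\varepsilon^3)\bigr).$$
Thus they account for all but $O(\varepsilon^{15}f_{\boldsymbol u}'(\varepsilon))$ of the remaining probability.

Condition on such a configuration, and follow the carrier up to the root. Its siblings are independent subgroup channels, whose laws do not depend on $B$. They are $[A]$ or $[A\oplus E]$ at plus steps, and $[0]$ or $[E]$ at minus steps. The channel stays $[\pm B]$ until one of the following happens.

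- It meets $[A]$. It then becomes noiseless, and its ambiguity set stays in $E$ afterwards.
- It meets $[E]$. It then becomes $[\pm T+E]$, where $T$ is the target of $B$, and stays $[\pm T]$ or $[\pm T+E]$ afterwards.

Let $\vartheta$ be the probability of the second outcome. The first step is a minus step, so $\vartheta\ge\varepsilon^2$.

It remains to bound the probability that neither outcome occurs. Order the leaf values as $E<0<A$. For a sibling, containing $A$ is an increasing event and containing $E$ is a decreasing event. By Harris's inequality [16], they are negatively correlated. Put $x=\varepsilon^2/(1-\bar p)$. The probability that every plus sibling contains $E$ and no minus sibling does is then at most its unconditional value, which is
$$\frac{f_{\boldsymbol u}'(x)}M\le\frac1{\sqrt{Mx(1-x)}}=O(\varepsilon^3).$$
The inequality here is Cauchy–Schwarz, since $x(1-x)f_{\boldsymbol u}'(x)$ is the covariance of the root with the number of true leaves.

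Put $\beta=m\varepsilon^{12}\Psi\vartheta$. Each target $T$ is delivered with probability $\beta c(T)$. The unspecified probability is $O(\varepsilon^{15}f_{\boldsymbol u}'(\varepsilon))=O(\varepsilon\beta)$. By (3), $f_{\boldsymbol u}'(\varepsilon)\le2Mz(1-z)/\varepsilon$, so $\beta=O(\varepsilon^3z(1-z))$.

Finally, let $\boldsymbol u=-+\cdots+$. Then $z=f_-(\varepsilon)^{M/2}\le\varepsilon^2$, and
$$\vartheta=\varepsilon^2(1+O(\varepsilon)),\qquad \frac{f_{\boldsymbol u}'(\varepsilon)}z=\frac M{2\varepsilon}(1+O(\varepsilon)).$$
This gives the stated value of $\beta/z$. ∎

## Appendix E: Proof of Lemma 6

Fix a block $l\ne\mathrm r$ and either recursion. We omit the block and time indices where possible, and note that $h\le4t$ throughout. Write $p_x$ for the probability of the label $x$, and put
$$w=p_\star+\sum_j(p_{K_j}+p_{S_j}),\qquad \theta=\zeta t^8.$$
For a quantity $x>0$, define $\xi(x)=h^{-1}\ln(x/y)$. We follow these quantities.

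| $x$ | nominal value of $\xi(x)$ |
|---|---|
| $p_A$ and $p_A+p_\star$ | $-\rho$ |
| $p_A+p_\star+p_{K_j}$ | $-\rho+c(K_j)$ |
| $p_A+p_\star+p_{S_j}$ | $-\rho+c(S_j)$ |
| $F=p_A+p_L$ | $\lambda$ |

By (7), each $\xi(x)$ is initially within $O(\varepsilon)$ of its nominal value.

**Claim 1.** *Up to time $n$, each $\xi(x)$ is within $O(\theta)$ of its nominal value, except that the error in the third row is $O(\theta+\omega^2t)$.*

We prove this by induction, assuming only that the errors so far are at most $t^{-2}$. The claimed bounds are smaller than $t^{-2}$, so the induction closes. Since $c(K_j),c(S_j)\le t^{-2}$, the assumption gives
$$p_A\le y,\qquad \xi(x)h\le\tfrac1{10},\qquad w=O(p_Ah),\qquad p_L=O(yh)=O(D). \tag{15}$$

*Minus steps.* Each listed quantity becomes $f_-(x)+e$, where
$$e=O\bigl(w(w+p_L)\bigr)=O(p_AD^2/y).$$
Indeed, $f_-(x)$ counts the pairs with at least one label in the relevant set. The rules can depart from this count only when neither label is $0$ or $A$ and the two labels are not both $L$.

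Put $\kappa=y/(2-y)$, and let $h'=(1-\kappa)h$ be the next value of $h$. We have
$$\frac{\kappa h}{1-\kappa}=\frac\Delta2,\qquad f_-(y)h'=\frac{2D^2}\Delta.$$
For $a=\xi(x)h\le1/10$, Taylor's theorem gives
$$\ln\frac{f_-(x)}{f_-(y)}=a+\ln\bigl(1+\kappa(1-e^a)\bigr)=(1-\kappa)a+O(\kappa a^2),$$
uniformly in $0<\kappa<1$. The increment of $\xi(x)$ is therefore
$$O\bigl(\xi(x)^2\Delta\bigr)+\frac1{h'}\ln\Bigl(1+\frac e{f_-(x)}\Bigr). \tag{16}$$
By monotonicity and concavity, $f_-(x)\ge f_-(p_A)\ge(p_A/y)f_-(y)$. Hence $e/f_-(x)=O(\Delta h')=O(\theta t)$, and (16) is $O(\Delta)$. All minus steps together change $\xi(x)$ by $O(v_n)=O(\theta)$.

*Plus steps.* Each listed quantity is squared, so $\xi(x)$ is unchanged. The only exception is $p_A+p_{S_j}$ in the lower recursion, which falls short of its square by $p_{S_j}^2$. This can only decrease its $\xi$. We thus always have
$$\frac{p_{S_j}}{p_A+p_{S_j}}=O\bigl((\omega+\theta)h\bigr),$$
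and the decrease in one step is $O((\omega+\theta)^2h)$. By (3), the total decrease is $O(\omega^2t+\theta)$. This proves Claim 1.

Taking differences of the listed quantities now gives $p_\star=O(\theta D)$ and
$$p_{K_j}=D\Bigl(e^{-\rho h}\frac{e^{c(K_j)h}-1}h+O(\theta)\Bigr),\qquad p_{S_j}=D\Bigl(c(S_j)e^{-\rho h}+O(\theta+\omega^2t)\Bigr).$$
For $x=F$, the rules for a minus step give
$$e=2\sum_jp_{K_j}p_{S_j}+O\Bigl(p_\star w+\Bigl(\sum_jp_{S_j}\Bigr)^2\Bigr)=2D^2\bigl(\Phi(h)+O(\theta+\omega^2t)\bigr).$$
Since $\xi(F)=O(\theta)$, we have $f_-(F)=f_-(y)(1+O(\theta t))$. By (16), a minus step therefore increases $\xi(F)$ by
$$\Delta\bigl(\Phi(h)+O(\theta t+\omega^2t)\bigr),$$
and a plus step leaves it unchanged. Summation gives (8). For the reference block, the same calculation applies with $e=0$.

Finally, Claim 1 gives
$$R=p_A+w\le y\exp\bigl((-\rho+O(t^{-2}))h\bigr)\le ye^{-\rho h/2},$$
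since $\rho\ge1/t$. ∎
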